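\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\nn}{\mathsf n}
\newcommand{\ep}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The quartic threshold]{The quartic threshold in the Br\'ezis--Gallou\"et technique: general operators and blow--up for higher powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quartic continuation theorems of Ozawa and Visciglia hold, already in the energy space, for every self-adjoint linear part whose quadratic form satisfies a critical Gagliardo--Nirenberg inequality. This includes 2D NLS with measurable coefficients, with rough magnetic fields, and with Neumann conditions on Lipschitz domains. We then prove that the power four is optimal in this class. For every $p>4$, the defocusing 1D half-wave equation of degree $p$ blows up in finite time after a suitable symmetric linear perturbation of arbitrarily small order.
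\end{abstract}
\maketitle

The purpose of this paper is to determine how far the technique of Br\'ezis and Gallou\"et \cite{BG} can go. Ozawa and Visciglia \cite{OV} extended it from cubic to quartic nonlinearities for two equations: NLS with Dirichlet conditions on planar domains that have an extension operator and $H^2$ elliptic regularity, and the half-wave equation on $\R$. In both cases they proved that a strong solution exists as long as its energy norm is bounded. We replace their assumptions by one inequality for the kinetic energy, and we find the exact range of powers for which the conclusion holds under this inequality.

We consider the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
i\partial_t u-Au=\lambda |u|^{p-1}u, \quad (t,x)\in\R\times X,\\
u(0)=\varphi,
\end{cases}
\end{equation}
where $\lambda=\pm1$, $X$ is a $\sigma$-finite measure space, and $A$ is self-adjoint and bounded below on $L^2(X)$. After multiplying $u$ by a phase we may suppose $A\geq1$. The energy space is $\V=D(A^{1/2})$, with $\|v\|_\V=\|A^{1/2}v\|_{L^2}$, and the energy is
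$$E(u)=\frac12\|u\|_\V^2+\frac{\lambda}{p+1}\int_X|u|^{p+1}.$$
Our only hypothesis is
$$\|v\|_{L^q}\leq C_0\sqrt q\,\|v\|_{L^2}^{2/q}\|v\|_\V^{1-2/q},\qquad v\in\V,\quad 2\leq q<\infty.\leqno(H)$$
Ozawa \cite{Oz} proved this inequality for $\V=H^{d/2}(\R^d)$. By extension and the diamagnetic inequality, $(H)$ therefore holds for the following operators.
\begin{itemize}
\item $A=-(\nabla-ia)\cdot G(\nabla-ia)+V$ in dimension two, where $G$ is a bounded measurable, real symmetric, uniformly positive matrix, $a\in L^2_{loc}$ is real and $0\leq V\in L^1_{loc}$. One may impose Dirichlet conditions on any open set, or Neumann conditions on any bounded Lipschitz domain.
\item Any $A$ on $L^2(\R^d)$ whose form domain embeds in $H^{d/2}(\R^d)$. For $d=1$, examples are nonlocal operators with a measurable symmetric kernel comparable to $|x-y|^{-2}$, and symmetric lower order perturbations of $|D_x|$.
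\end{itemize}

For $p\leq3$, problems of this kind are treated by the methods of \cite{BG} and of Vladimirov \cite{V} and Ogawa \cite{Og}; see also \cite{KLR}, \cite{H}. Higher powers are accessible when Strichartz estimates are available, as in \cite{BGT}, \cite{An}, but this requires regularity of the geometry and of the coefficients. The modified energies of \cite{OV}, developed further in \cite{PTV} and \cite{Th1}, rely on elliptic regularity or on Leibniz rules for $A$. None of these tools follows from $(H)$.

Here is our first result.

\begin{thm}\label{pos}
Assume $(H)$ and $2\leq p\leq4$. For every $\varphi\in\V$, problem \eqref{eq} has a maximal solution $u\in\mathcal C([0,T_{max});\V)$. It is unique among solutions locally bounded in $\V$, conserves mass and energy, and depends continuously on $\varphi$. Either $T_{max}=\infty$, or $\|u(t)\|_\V\to\infty$ as $t\to T_{max}$. If $\varphi\in D(A)$, then $u\in\mathcal C([0,T_{max});D(A))$ with the same $T_{max}$.
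\end{thm}

For $p=4$, the last two assertions contain both theorems of \cite{OV}. It is natural to ask whether a better modified energy would give the same statement for $p=5$, or for all $p$. Our second result shows that this is impossible, even arbitrarily close to the half-wave equation.

\begin{thm}\label{neg}
Let $p>4$ and $\ep>0$. There exist a symmetric, time-independent linear operator $B$ on $L^2(\R)$, with
$$\|Bw\|_{L^2(\R)}\leq\ep\|w\|_{H^\ep(\R)},$$
and $\varphi\in H^1(\R)$, such that the maximal $H^1$ solution of the defocusing equation
\begin{equation}\label{hw}
i\partial_tu-(|D_x|+B)u=|u|^{p-1}u,\qquad u(0)=\varphi,
\end{equation}
satisfies
$$T_{max}<\infty,\qquad \sup_{[0,T_{max})}\|u(t)\|_{H^{1/2}}<\infty,\qquad \sup_{[0,T_{max})}\|u(t)\|_{L^\infty}=\infty.$$
Moreover $|D_x|+B$ is unitarily equivalent to $|D_x|$, and $u(t)$ has no strong limit in $H^{1/2}(\R)$ as $t\to T_{max}$.
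\end{thm}

For $\lambda=1$ the energy controls the norm of $\V$, so the two theorems give the following.

\begin{cor}
Let $p\geq2$ and $\lambda=1$. Problem \eqref{eq} is globally well posed in $\V$ for every $A$ satisfying $(H)$ if and only if $p\leq4$. The same equivalence holds for global existence in $D(A)$.
\end{cor}

The operator $B$ is nonlocal and is not translation invariant. Theorem \ref{neg} makes no assertion about $B=0$ or about differential operators. It shows that a proof of global existence for $p>4$ has to use a property of $|D_x|$ that such perturbations destroy.

The proof of Theorem \ref{pos} applies the modified energy idea of \cite{OV} to the difference of two solutions. The correction is a normal form in the sense of \cite{Sh}. We write it with the heat semigroup and regularize its coefficient in time, so no Leibniz rule is needed. Working with time rather than space derivatives goes back to Kato \cite{K}, and the final optimization is of Yudovich type, as in \cite{V}, \cite{Og}.

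The solution in Theorem \ref{neg} is a bubble of unit height and frequency $e^\ell$ on top of a wider profile of height $\ell^b$. The wider profile costs energy $\ell^{2b-1}$, so any $b<1/2$ is allowed. Around it the nonlinearity has a quadratic part of size $\ell^{b(p-2)}$, which moves the bubble to higher frequencies at the rate $\dot\ell\sim\ell^{b(p-2)}$. This can explode exactly when $p>4$. The quadratic part is the nonlinearity of the quadratic Szeg\H{o} equation, for which Thirouin \cite{Th2} found solutions with exponentially growing norms. The role of $B$ is to keep the phases aligned. Designing an equation around a prescribed blow--up, in order to exhibit the limits of a method, is a strategy of Tao \cite{T1}, \cite{T2}. There the nonlinearity is modified, while here it remains the pure power.

\section{Proof of Theorem \ref{pos}}

In this section we write $f(z)=\lambda|z|^{p-1}z$, $\|\cdot\|_q=\|\cdot\|_{L^q(X)}$ and $w^s=e^{-sA}w$. All the estimates hold in both time directions, since the complex conjugate of $A$ also satisfies $(H)$.

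We need three consequences of $(H)$. The case $q=4$ and duality give
\begin{equation}\label{heat}
\|w^s\|_4\lesssim\min\big(\|w\|_\V,\ s^{-1/4}\|w\|_2,\ s^{-1/2}\|w\|_{4/3},\ s^{-3/4}\|w\|_{\V^*}\big).
\end{equation}
Next let $w_N=1_{[N,2N)}(A)w$ for dyadic $N$. Since $\|w_N^s\|_4\lesssim N^{1/4}e^{-sN}\|w_N\|_2$, Schur's test gives
\begin{equation}\label{square}
\int_0^\infty\|w^s\|_4^2\,\frac{ds}{\sqrt s}\lesssim\sum_{N,N'}\frac{(NN')^{1/4}}{(N+N')^{1/2}}\|w_N\|_2\|w_{N'}\|_2\lesssim\|w\|_2^2.
\end{equation}
Finally, if $\|v\|_\V\leq M$ and $K\geq1$, Chebyshev's inequality with $q$ a small multiple of $K^2$ gives
\begin{equation}\label{tail}
\big\||v|^{p-1}1_{|v|>K}\big\|_2\leq Ce^{-cK^2},\qquad C=C(M),\ c=c(M)>0.
\end{equation}

\begin{lem}\label{lin}
Let $w\in L^\infty(0,T;\V)$ solve $i\partial_tw=Aw+Ww+Q\bar w+R$, where $W$ is real and $R\in L^\infty(0,T;\V^*)$. Suppose that on $[0,T]$
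$$\|W\|_4+\|Q\|_4+\|Q\|_2\leq L,\quad \|Q(t)-Q(t')\|_2\leq\Lambda|t-t'|^{1/2},\quad\|R\|_{\V^*}\|w\|_\V\leq r.$$
Then for every $\epsilon\in(0,1]$ there is $C'=C'(\epsilon,L)$ such that
$$\|w(t)\|_2^2\leq e^{(C\Lambda+C')t}\big((1+\epsilon)\|w(0)\|_2^2+C'rt\big).$$
\end{lem}

\begin{proof}
Extend $Q$ by its endpoint values to $t\in\R$, and let $Q_s$ be its mollification in time at scale $s$. Then $\|Q_s\|_2\leq L$ and $\|\partial_tQ_s\|_2+\|\partial_sQ_s\|_2\lesssim\Lambda s^{-1/2}$. The modified energy is
$$\mathcal E(t)=\|w\|_2^2+2\Re\int_0^{s_0}\!\!\int_X\bar Q_s\,(w^s)^2\,ds.$$
By \eqref{heat} the correction is $O(L\sqrt{s_0})\|w\|_2^2$. We fix $s_0=s_0(\epsilon,L)\leq 1$ so that its modulus is at most $\frac\epsilon3\|w\|_2^2$.

Put $Z=Ww+Q\bar w+R$. Then
\begin{gather*}
\frac d{dt}\|w\|_2^2=-2\Im\int_X\bar Qw^2+2\Im\langle R,w\rangle,\\
\partial_t(w^s)^2=i\partial_s(w^s)^2-2iw^sZ^s.
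\end{gather*}
By \eqref{heat}, $\partial_tw^s$ and $\partial_sw^s$ are $O(s^{-3/4})$ in $L^4$. We may therefore differentiate $\mathcal E$ under the integral and integrate by parts in $s$. The boundary term at $s=0$ cancels $-2\Im\int\bar Qw^2$, and we obtain
\begin{align*}
\mathcal E'={}&2\Im\langle R,w\rangle-2\Im\int_X\bar Q_{s_0}(w^{s_0})^2\\
&+2\Re\int_0^{s_0}\!\!\int_X\Big[(\partial_t\bar Q_s-i\partial_s\bar Q_s)(w^s)^2-2i\bar Q_sw^sZ^s\Big]ds.
\end{align*}
The terms with derivatives of $Q_s$ are $O(\Lambda\|w\|_2^2)$ by \eqref{square}. Since $\|Ww+Q\bar w\|_{4/3}\leq L\|w\|_2$, \eqref{heat} gives $\|w^s\|_4\|Z^s\|_4\lesssim s^{-3/4}(L\|w\|_2^2+r)$. Hence $|\mathcal E'|\leq(C\Lambda+C')\mathcal E+C'r$, and Gronwall's lemma concludes the proof.
\end{proof}

\begin{lem}\label{stab}
For every $M$ there are $\tau,C>0$ with the following property. Let $i\partial_tu_j=Au_j+f(u_j)+R_j$ on $[0,T]$, $j=1,2$, with $\|u_j\|_\V\leq M$ and $\|R_j\|_{\V^*}\leq r\leq1$. Then
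$$\|u_1(t)-u_2(t)\|_2^2\leq C\big(\|u_1(0)-u_2(0)\|_2^2+r\big)^{3/4},\qquad0\leq t\leq\min(\tau,T).$$
\end{lem}

\begin{proof}
The equation bounds $\partial_tu_j$ in $\V^*$. By interpolation,
\begin{equation}\label{holder}
\|u_j(t)-u_j(t')\|_2\leq C(M)|t-t'|^{1/2}.
\end{equation}
Let $w=u_1-u_2$, let $\pi_K$ be the projection of $\mathbb C$ onto the disc of radius $K\geq1$, and set
$$W=\int_0^1\partial_zf(u_2+\sigma w)\,d\sigma,\qquad Q=\int_0^1(\partial_{\bar z}f)\big(\pi_K(u_2+\sigma w)\big)\,d\sigma.$$
The function $W$ is real, and $L$ in Lemma \ref{lin} can be taken independent of $K$. The map $(\partial_{\bar z}f)\circ\pi_K$ has Lipschitz constant $CK^{p-2}\leq CK^2$; here we use $p\leq4$. Thus \eqref{holder} gives $\Lambda\leq CK^2$. By \eqref{tail}, the error due to the truncation is $O(e^{-cK^2})$ in $L^{4/3}\subset\V^*$. With $\Delta=\|w(0)\|_2^2+r$, Lemma \ref{lin} gives, for $t\leq1$,
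$$\|w(t)\|_2^2\leq Ce^{CK^2t}\big(\Delta+e^{-cK^2}\big).$$
We may suppose $\Delta\leq e^{-c}$. Take $\tau=\min(1,c/4C)$ and $e^{-cK^2}=\Delta$, or let $K\to\infty$ if $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Uniqueness follows from Lemma \ref{stab}. For existence, let $P_k=1_{[1,k]}(A)$ and solve
$$i\partial_tu_k=Au_k+P_kf(u_k),\qquad u_k(0)=P_k\varphi.$$
This is a locally Lipschitz ODE in $P_kL^2$ that conserves mass and energy. Let $M=\|\varphi\|_\V+1$. As long as $\|u_k\|_\V\leq M$, \eqref{holder} shows that the potential energy changes by at most $C(M)\sqrt t$. Hence $\|u_k\|_\V\leq M$ on an interval $[0,\tau]$ with $\tau=\tau(M)$.

Since $\|(1-P_k)f(u_k)\|_{\V^*}\leq Ck^{-1/2}$, Lemma \ref{stab} shows that $u_k$ converges in $\mathcal C([0,\tau];L^2)$, and by $(H)$ in $\mathcal C([0,\tau];L^q)$ for all $2\le q<\infty$. The limit $u$ solves \eqref{eq}, conserves mass, is weakly continuous in $\V$, and satisfies $E(u(t))\leq E(\varphi)$. Solving backwards from time $t$ and using uniqueness, we get equality. Thus $\|u(t)\|_\V$ is continuous and $u\in\mathcal C([0,\tau];\V)$. Continuous dependence follows in the same way from Lemma \ref{stab} and conservation of energy. The blow--up alternative holds because $\tau$ depends only on $\|\varphi\|_\V$.

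Now let $\varphi\in D(A)$, and let $M$ bound $\|u\|_\V$ on a given compact subinterval of $[0,T_{max})$. It suffices to propagate regularity for a time $\tau(M)$. Duhamel's formula gives $\|u(h)-\varphi\|_2\lesssim h$. Lemma \ref{stab}, applied to $u_1=u(\cdot+h)$ and $u_2=u$, then gives $u\in\mathcal C^{3/4}([0,\tau];L^2)$. By $(H)$, $u\in\mathcal C^{1/2}([0,\tau];L^3)$.

Define $W$ and $Q$ as above, but without $\pi_K$. Since $u$ is bounded in $L^{12}$, H\"older's inequality bounds $Q$ in $\mathcal C^{1/2}_tL^2$ uniformly in $h$. Lemma \ref{lin} with $R=0$ gives
\begin{equation}\label{lip}
\|u(t+h)-u(t)\|_2^2\leq(1+\epsilon)e^{C_\epsilon|t-t'|}\|u(t'+h)-u(t')\|_2^2.
\end{equation}
Taking $t'=0$ we get $\partial_tu\in L^\infty L^2$. Hence $u$ is bounded and weakly continuous in $D(A)$. As $f(u)\in\mathcal C_tL^2$, Duhamel's formula shows that $u$ is differentiable in $L^2$ at every time. Dividing \eqref{lip} by $h^2$ and letting $h\to0$, we see that $\|\partial_tu(t)\|_2$ is continuous. Therefore $\partial_tu$ and $Au$ are strongly continuous in $L^2$.
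\end{proof}

\section{The half-wave equation: the cascade}

From now on $p>4$ and $f(z)=|z|^{p-1}z$, and $\hat w(\xi)=\frac1{2\pi}\int_\R w(y)e^{-i\xi y}dy$. We may suppose $\ep\leq1/10$. We set
$$\theta=\ep/8,\qquad\gamma=\theta/10,$$
and we let $\delta>0$ be small in terms of $\gamma$ and $p$. The notation $Y\lessapprox Y'$ means $Y\leq C_1M^{C_2\delta}Y'$, where $C_2$ depends only on $p$. Here $M$ is the Fourier variable ($\xi$ or $n$) if the formula has one, and $M=N$ otherwise. In particular $\lessapprox$ absorbs powers of $\log M$.

Fix $b$ with $\max(\frac14,\frac1{p-2})<b<\frac12$, and let $b'=\frac12-b$. For large $\ell$ put
$$N=e^\ell,\qquad\alpha=\ell^b,\qquad\Gamma=\Gamma_0(1+\ell^{-b'}),\qquad\nu=\Gamma\alpha^{2-p},$$
where $\Gamma_0$ is a large constant. The function $\nu$ will be proportional to the time needed to increase $\ell$ by one. Since $b(p-2)>1$,
\begin{equation}\label{finite}
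\int^\infty\nu(\ell)\,d\ell<\infty.
\end{equation}

Let $h(s)=(s-1)_+(3-s)_+$, and let $\hat\omega$ be the multiple of $h^3$ for which $\omega(0)=1$. All derivatives of $\omega$ are $O(\langle y\rangle^{-4})$. The profile of our solution is
$$v(\ell,y)=\beta(\ell,y)+i\omega(Ny),\qquad\beta(\ell,y)=\frac\alpha{\delta\ell}\int_{(1-2\delta)\ell}^{(1-\delta)\ell}\omega(e^ry)\,dr.$$
Note that $\beta(\ell,0)=\alpha$, that $0\leq\hat\beta\leq\alpha/(\delta\ell\xi)$, and that $\hat\beta$ is supported in $[N^{1-2\delta},3N^{1-\delta}]$. We write
$$F=f(v),\qquad s=\xi/N,\qquad d=\min\big((3-s)_+,1\big),$$
and $\partial$ stands for either $\partial_\ell$ or $\xi\partial_\xi$. The definitions give
\begin{gather}
|v|+|\partial_\ell v|+\langle Ny\rangle|F|+|\partial_\ell F|\lessapprox\langle Ny\rangle^{-3},\label{vb}\\
\xi|\hat v|\lessapprox d^3,\quad\xi|\partial\hat v|\lessapprox d^2,\quad\xi|\hat F|+\xi|\partial\hat F|\lessapprox1\qquad\text{for }\tfrac13N^{1-2\delta}\leq\xi\leq3N.\label{vh}
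\end{gather}

We first show that the bubble sends energy to higher frequencies. For $1\leq s\leq 3$ let
$$F_\alpha=f(\alpha+i\omega)-f(\alpha),\quad q_\alpha=-2\alpha^{2-p}\Re\hat F_\alpha,\quad J_\alpha(s)=\int_s^3r\hat\omega(r)q_\alpha(r)\,dr.$$

\begin{lem}\label{flux}
For large $\alpha$ we have $J_\alpha\sim h^4$ and $|\partial_\alpha J_\alpha|\lesssim\alpha^{-2}h^4$ on $[1,3]$.
\end{lem}

\begin{proof}
Expand $f(\alpha+w)=\alpha^p(1+w/\alpha)^{\frac{p+1}2}(1+\bar w/\alpha)^{\frac{p-1}2}$ with $w=i\omega$. The linear terms have imaginary Fourier transform, and $\bar w^2$ has negative frequencies. So on $[1,3]$ we have $q_\alpha=q_\infty+O(\alpha^{-1})$ and $\partial_\alpha q_\alpha=O(\alpha^{-2})$, where
$$q_\infty=\frac{p^2-1}4\Big(\widehat{\omega^2}-2\widehat{|\omega|^2}\Big).$$
By Plancherel, the identity $\int\partial_y|\alpha+i\omega|^{p+1}dy=0$ says that $J_\alpha(1)=0$. Thus $J_\alpha$ and $\partial_\alpha J_\alpha$ vanish at both endpoints, which gives the bound on $\partial_\alpha J_\alpha$. Since $q_\infty(1)<0<q_\infty(3)$, we also get $J_\alpha\sim h^4$ in fixed neighbourhoods of the endpoints. Finally, $J_\infty(s)$ is a positive multiple of
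$$\iint\hat\omega(r_1)\hat\omega(r_2)\hat\omega(r_1+r_2)\big[(r_1+r_2)1_{r_1+r_2>s}-r_11_{r_1>s}-r_21_{r_2>s}\big]dr_1dr_2.$$
The bracket is nonnegative, and it is positive when $r_1<s<r_1+r_2$. Hence $J_\infty>0$ on $(1,3)$.
\end{proof}

Next we factor $\hat v=c^0a^0$. One should think of $a^0$ as the total amplitude present at frequency $\xi$, and of $c^0$ as the fraction of it that is focused into the profile.

\begin{lem}\label{plan}
If $\Gamma_0$ and then $\ell_*$ are large enough, there are locally Lipschitz functions $a^0,c^0$ of $\ell\geq\ell_*$ and $\xi\geq3e^{\ell_*}$ such that $c^0=0$ wherever $\hat v=0$, and
\begin{gather*}
c^0a^0=\hat v,\qquad i\partial_\ell a^0=\nu\,\overline{c^0}\hat F,\\
|c^0|\leq\tfrac1{100},\qquad|c^0|\lessapprox d,\qquad|\partial c^0|\lessapprox1,\qquad d^2\lessapprox\xi|a^0|\lesssim d^2.
\end{gather*}
Moreover $\xi|a^0|\sim1$ for $\frac32\leq s\leq\frac52$.
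\end{lem}

\begin{proof}
Let $L=\log\xi$, $P=\nu\,\overline{\hat v}\hat F$ and $\rho=2\int_{\ell_*}^\ell\Im P\,d\ell'$. We claim that
\begin{equation}\label{rho}
\xi^2\rho\sim\Gamma_0\big(h(s)^4+L^{-1-b'}d^4\big),
\end{equation}
with constants independent of $\Gamma_0$. For fixed $\xi$, the function $P$ is supported in two disjoint intervals of $\ell$, on both of which $\ell\sim L$. On the first one $1\leq s\leq3$. On the second and later one, $\xi$ lies in the support of $\hat\beta$.

Since $|\beta-\alpha|\lesssim\alpha N^{1-\delta}|y|$, we have
$$\|F-f(\beta)-F_\alpha(N\cdot)\|_{L^1}\lesssim\ell^CN^{-1-\delta}.$$
Also $\|\partial_y^2f(\beta)\|_{L^1}\lesssim\ell^CN^{1-\delta}$. Therefore $N\hat F(\xi)=\hat F_\alpha(s)+O(N^{-\delta/2})$ on the first interval, and there
$$\xi^2\partial_\ell\rho=\Gamma s^2\hat\omega(s)\big(q_\alpha(s)+O(N^{-\delta/2})\big).$$
By Lemma \ref{flux}, $\partial_\ell[J_\alpha(s)]=s^2\hat\omega q_\alpha+O(\ell^{-1-b}h^4)$. Since $\Gamma'=-b'\Gamma_0\ell^{-1-b'}$ and $b'<b$, we get
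$$\xi^2\partial_\ell\rho=\partial_\ell[\Gamma J_\alpha(s)]+(1+o(1))|\Gamma'|J_\alpha(s)+O(\Gamma_0\xi^{-\delta/2}h^3).$$
Integrate in $\ell$, starting from $s=3$. The first term gives $\Gamma J_\alpha(s)\sim\Gamma_0h^4$. For $s\geq2$ the other two give $o(\Gamma_0d^4)$. For $s\leq2$ the second gives a quantity comparable to $\Gamma_0L^{-1-b'}$, which dominates the third. This proves \eqref{rho} up to the second interval.

On the second interval $\hat v=\hat\beta$ is real. So is $\widehat{f(\beta)}$, because $\beta(-y)=\overline{\beta(y)}$. As $\|F-f(\beta)\|_{L^1}\lesssim\ell^C/N$ and $\xi\leq3N^{1-\delta}$, the total change of $\xi^2\rho$ there is $O(\Gamma_0\xi^{-\delta/2})$. The claim follows.

Where $d=0$ we put $a^0=c^0=0$. Elsewhere we put
$$\vartheta=-\int_{\log(\xi/2)}^\ell\frac{\Re P}\rho\,d\ell',\qquad a^0=\sqrt\rho\,e^{i\vartheta},\qquad c^0=\hat v/a^0.$$
Then $i\overline{a^0}\partial_\ell a^0=P$, which is the required equation. By \eqref{rho}, $|c^0|\lesssim\Gamma_0^{-1/2}h$ on the first interval and $|c^0|\lesssim\Gamma_0^{-1/2}\delta^{-1}L^{-b'/2}$ on the second. So $|c^0|\leq1/100$ for large $\Gamma_0$, which is now fixed. Finally \eqref{vh} and \eqref{rho} give, in turn,
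$$\xi^2|P|\lessapprox d^3,\quad\xi^2|\partial P|\lessapprox d^2,\quad\frac{|\partial\rho|}\rho\lessapprox\frac1d,\quad\Big|\partial\frac P\rho\Big|\lessapprox\frac1{d^2},\quad|\partial\vartheta|\lessapprox\frac1d.$$
These imply the remaining bounds.
\end{proof}

\section{Proof of Theorem \ref{neg}}

We store the amplitudes $a^0(\ell,n)$ in very flat wave packets on the negative half-line. The linear operator focuses them into the profile $v$ on a sequence of short, widely separated intervals of the positive half-line. The radiation leaves each interval before it has time to grow. The remaining errors are compensated by adjusting the operator, which leads to a fixed point problem.

The last parameter is a large number $\ell_0\gg\ell_*$. Implicit constants do not depend on it, and $o(1)$ refers to $\ell_0\to\infty$. Fix $\eta_0\in\mathcal C_c^\infty(0,1)$ with $0\leq\eta_0\leq1$ and $\eta_0(1/2)=1$. Starting from $t_0=0$ and $\ell(0)=\ell_0$, define inductively $N_j=e^{\ell(t_j)}$, $\tau_j=N_j^{-\theta}$, $t_{j+1}=t_j+\tau_j$, and
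$$\eta(t)=\eta_0\Big(\frac{t-t_j}{\tau_j}\Big),\qquad\nu(\ell)\,\dot\ell=\eta^{p+1}\qquad\text{on }[t_j,t_{j+1}].$$
Then $\tau_j\leq\ell(t_{j+1})-\ell(t_j)\leq1$, so $\ell(t_j)\to\infty$. By \eqref{finite}, $t_j\to T<1$. The intervals
$$I_j=N_j^2+[t_j,t_{j+1}]$$
have mutual distances at least $10$. Let $\iota:L^2(0,T)\to L^2(\R)$ be the isometry that translates each $[t_j,t_{j+1}]$ onto $I_j$.

The index $n$ runs over the integers $n\geq n_0=N_0^{1-2\delta}$. We write $N(t)=e^{\ell(t)}$ and $\hat v_n(t)=\hat v(\ell(t),n)$, and we define $\hat F_n,a_n^0,c_n^0,d_n$ in the same way. Thus
$$i\dot a_n^0=\eta^{p+1}\overline{c_n^0}\hat F_n.$$
The first lemma corrects $c^0_n$ in the presence of errors $g_n\in L^\infty(0,T)$ with
\begin{equation}\label{g}
|g_n(t)|\leq n^{-1-\gamma}.
\end{equation}

\begin{lem}\label{feed}
Given \eqref{g}, there are Lipschitz functions $a_n,m_n$ on $[0,T]$, with $m_n=0$ wherever $\hat v_n=0$, such that
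\begin{gather}
i\dot a_n=\eta^{p+1}\overline{m_n}\hat F_n+g_n,\qquad a_n(0)=a_n^0(0),\label{ode}\\
|m_na_n-\hat v_n|\lessapprox n^{-1-1.1\gamma},\qquad|m_n-c_n^0|+n|\dot a_n-\dot a_n^0|\lessapprox n^{-0.6\gamma},\label{track}
\end{gather}
and $|\dot m_n|\lessapprox1$, $|a_n|\lesssim1/n$. If $g_n$ converges weakly-$*$, then $a_n$ and $m_n$ converge uniformly.
\end{lem}

\begin{proof}
Let $G_n=\int_0^tg_n$ and $\chi_n=\min\big((n^{\gamma/10}d_n-1)_+,1\big)$, which is nondecreasing in $t$. Let $\tilde a_n=a_n^0$ up to the first time $t\ge 0$ at which $d_n\geq n^{-\gamma/10}$. From then on let $\tilde a_n$ solve
$$i\partial_t\tilde a_n=\eta^{p+1}\,\overline{\hat v_n}\hat F_n\big/\,\overline{\tilde a_n}+(\chi_nG_n)'.$$
In this range $n^{-2-0.4\gamma}\lessapprox|a_n^0|^2\lesssim n^{-2}$. Also $\|(\chi_nG_n)'\|_{L^1}\leq2n^{-1-\gamma}$.

Suppose $|\tilde a_n/a_n^0-1|\leq1/2$ up to some time. The first term of the equation contributes to $\partial_t|\tilde a_n|^2$ exactly $\partial_t|a_n^0|^2$. Hence
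$$\big||\tilde a_n|^2-|a_n^0|^2\big|\lesssim n^{-2-\gamma}\lessapprox n^{-0.6\gamma}|a_n^0|^2.$$
With $P$ and $\rho$ as in the proof of Lemma \ref{plan},
$$\partial_t\arg\tilde a_n=-\dot\ell\,\frac{\Re P}{|\tilde a_n|^2}+O\Big(\frac{|(\chi_nG_n)'|}{|\tilde a_n|}\Big).$$
Moreover $\int|P|\rho^{-1}d\ell\lessapprox1$ over the range $d\geq n^{-\gamma/10}$. It follows that $|\tilde a_n/a_n^0-1|\lessapprox n^{-0.6\gamma}$. By continuity, $\tilde a_n$ exists and satisfies this bound up to time $T$.

Put $m_n=\hat v_n/\tilde a_n$, with $m_n=0$ where $d_n=0$, and $a_n=\tilde a_n-i(1-\chi_n)G_n$. Then \eqref{ode} holds. On the support of $1-\chi_n$ we have $|m_n|\lessapprox d_n\leq2n^{-\gamma/10}$. This gives the first bound in \eqref{track}, and the second follows from the estimate for $\tilde a_n/a_n^0$ and \eqref{ode}. Since $|(\chi_nG_n)'|\lessapprox d_n/n$, we have $|\partial_t\tilde a_n|\lessapprox d_n/n$, and \eqref{vh} gives $|\dot m_n|\lessapprox1$. Finally, weak-$*$ convergence of $g_n$ implies uniform convergence of $G_n$. The last assertion then follows from the integral form of the equation for $\tilde a_n$.
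\end{proof}

We now build the operator from the functions $m_n$. Let
$$c_n(x)=\eta(x)m_n(t_j)\quad\text{on }[t_j,t_{j+1}],\qquad c_n=0\quad\text{outside }[0,T).$$
The functions $c_n$, $m_n$ and $c_n^0$ vanish outside
$$Z_n=\{x\in[0,T):\tfrac13N(x)^{1-2\delta}\leq n\leq3N(x)\},$$
and
\begin{equation}\label{c}
|c_n-\eta m_n|\lessapprox n^{-\theta},\qquad|(c_n-\eta m_n)'|\lessapprox1,\qquad|\partial_x^kc_n|\lessapprox n^{k\theta}\quad(k\leq3).
\end{equation}
Let $\HH^s$ be the space of sequences with $\|\psi\|_{\HH^s}^2=2\pi\sum n^{2s}|\psi_n|^2$, and let $\nn$ be multiplication by $n$. Write $\Op(c)\psi=\sum c_n(x)\psi_ne^{inx}$. Fix $\phi\in\mathcal C_c^\infty(-2,-1)$ with $\|\phi\|_{L^2}^2=2\pi$, and define
$$K=\iota\Op(c),\qquad\Phi\psi=\sum_n2^{-n/2}\phi(2^{-n}x)\psi_ne^{inx}.$$
Then $\Phi:\HH^0\to L^2(\R)$ is an isometry and $\Phi^*K=0$. Finally let
$$\KK=K\Phi^*-\Phi K^*,\qquad U=\KK+(1+\KK^2)^{1/2},\qquad B=U|D_x|U^*-|D_x|.$$

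\begin{lem}\label{op}
The following hold uniformly in $g$. The operators $K$ and $\Phi$ are bounded from $\HH^s$ to $H^s$ for $|s|\leq1$. For $0\leq s\leq1$ we have $\|\KK\|_{H^s\to H^s}\leq1/2$. The operator $U$ is unitary, $U$ and $U^*$ are bounded on $H^1$, and $\|B\|_{H^\ep\to L^2}=o(1)$.
\end{lem}

\begin{proof}
For functions $e_n$ on $\T=\R/2\pi\mathbb Z$, the $k$-th Fourier coefficient of $\Op(e)\psi$ is $\sum_n\hat e_n(k-n)\psi_n$. Cauchy--Schwarz with the weight $\langle k-n\rangle^{3/2}$ gives
\begin{equation}\label{cs}
\|\Op(e)\|_{\HH^0\to L^2(\T)}\lesssim\sup_n\|e_n\|_{H^{3/4}}\lesssim\sup_n\|e_n\|_{L^2}^{1/4}\|e_n\|_{H^1}^{3/4}.
\end{equation}
By \eqref{c}, $\Op(c)=\eta\Op(m)+o(1)$.

Extend $m_n$ and $c^0_n$ evenly to $(-T,T)$, and by zero to $\T$. Let $\mu_k$ be the Fej\'er mean of order $k$ of $c^0_{k^2}$. For $k^2\leq n<(k+1)^2$ we have $|m_n-\mu_k|\lessapprox n^{-0.6\gamma}$ and $|(m_n-\mu_k)'|\lessapprox1$. By \eqref{cs}, replacing $m_n$ by $\mu_k$ changes the operator by $o(1)$. The functions $\mu_k\sum_{k^2\leq n<(k+1)^2}\psi_ne^{inx}$ are orthogonal when their indices differ by at least two, and $|\mu_k|\leq1/100$. Hence $\|K\|_{\HH^0\to L^2}\leq1/20$.

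Let $K_k=\iota\Op(\partial_x^kc)$. Since $c_n$ vanishes near every $t_j$,
$$\partial_xK_k=iK_k\nn+K_{k+1},\qquad\text{that is,}\qquad K_k=(-i\partial_xK_k+iK_{k+1})\nn^{-1}.$$
Put $\sigma=4\theta=\ep/2$. By \eqref{c} and \eqref{cs}, $K_1$ and $K_2$ have norm $o(1)$ from $\HH^\sigma$ to $L^2$. The two identities and interpolation show that $K_1:\HH^{s+\sigma}\to H^s$ has norm $o(1)$ for $|s|\leq1$. They then show that $K:\HH^s\to H^s$ is bounded. The same argument applies to $\Phi$, and $\Phi_1=\partial_x\Phi-i\Phi\nn$ has norm $o(1)$ from $\HH^s$ to $H^s$. Therefore
$$[\partial_x,\KK]=K_1\Phi^*+K\Phi_1^*-\Phi_1K^*-\Phi K_1^*$$
has norm $o(1)$ from $H^{s+\sigma}$ to $H^s$, for $0\leq s\leq1-\sigma$. Together with $\|\KK\|_{L^2\to L^2}\leq1/10$, this gives the bound for $\KK$. Since $\KK^*=-\KK$, the operator $U$ is unitary. Its power series shows that $U$ and $U^*$ are bounded on $H^1$, and that $[\partial_x,U]$ obeys the same bounds as $[\partial_x,\KK]$.

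Let $T_rw=w(\cdot+r)$. We use the formulas
$$|D_x|=\frac1\pi\int_0^\infty(2-T_r-T_{-r})\frac{dr}{r^2},\qquad[T_r,U]=\int_0^rT_{r-r'}[\partial_x,U]T_{r'}\,dr'.$$
From $H^{2\sigma}$ to $L^2$, the operator $[T_r,U]-r[\partial_x,U]$ has norm $o(1)|r|^{1+\sigma}$. So $[T_r+T_{-r},U]$ has norm at most $\min(4,o(1)r^{1+\sigma})$. Integrating in $r$, we find that $B=[U,|D_x|]U^*$ has norm $o(1)$ from $H^\ep$ to $L^2$.
\end{proof}

To measure the radiation, let $\NN(x)=\max(N_0,x_+^{1/2})$, so that $\NN\sim N_j$ near $I_j$. For $|\mu|\leq1/4$ set
$$\|w\|_{(\mu)}=\|\NN^{1/2+\mu}w\|_{L^2}+\|\NN^{-1/2+\mu}\partial_xw\|_{L^2}.$$

\begin{lem}\label{weights}
For $|\mu|\leq1/5$ and $0\leq t\leq1$ we have
\begin{gather}
\|\NN^\mu w\|_{L^\infty}+\|w\|_{H^{1/2+\mu}}+\|e^{-it|D_x|}w\|_{(\mu)}\lesssim\|w\|_{(\mu)},\label{w1}\\
\|K\psi\|_{(\mu-2\delta)}\lesssim\|\psi\|_{\HH^{1/2+\mu}}.\label{w2}
\end{gather}
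If $R(t')$ is supported in $\bigcup I_j$ for all $t'$, then
\begin{equation}\label{w3}
\Big\|\int_0^te^{-i(t-t')|D_x|}R(t')\,dt'\Big\|_{(\mu+\theta/2)}\lesssim\sup_{t'}\|R(t')\|_{(\mu)}.
\end{equation}
\end{lem}

\begin{proof}
We have $\NN(x)\lesssim\NN(x')\langle x-x'\rangle^{1/2}$. The first two terms in \eqref{w1} are estimated by localizing to unit intervals and interpolating.

On the union of the $I_j$ with $M\leq N_j<2M$, only the indices $M^{1-2\delta}\leq n\leq6M$ contribute to $K\psi$. Apply Lemma \ref{op} with $s=0$ and $s=1$ to this part of $\psi$, and sum over dyadic $M$. This gives \eqref{w2}.

Next write $e^{-it|D_x|}=P_+T_{-t}+P_-T_t+L_t$, where $P_\pm$ are smooth cutoffs to $\pm\xi\geq1$ and $L_t$ is the low frequency part. The kernels of $P_\pm$ decay rapidly at infinity, and the kernel of $L_t$ is $O(\langle x\rangle^{-2})$. So these operators are bounded for the norms $\|\NN^aw\|_{L^2}$, $|a|\leq1$. They commute with $\partial_x$, which completes the proof of \eqref{w1}.

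For each $x$, the path $t'\mapsto x\mp(t-t')$ meets at most one $I_j$, and stays in it for a time at most $\tau_j\sim\NN(x)^{-\theta}$. Hence
$$\Big|\int_0^tR(t',x\mp(t-t'))\,dt'\Big|^2\lesssim\NN(x)^{-\theta}\int_0^t|R(t',x\mp(t-t'))|^2dt'.$$
The low frequency part has the same gain, by Schur's test and
$$|L_tR(x)|\lesssim\sum_j\langle x-N_j^2\rangle^{-2}\tau_j^{1/2}\|R\|_{L^2(I_j)}.$$
Applying these bounds to $R$ and $\partial_xR$ gives \eqref{w3}.
\end{proof}

We look for a solution of \eqref{hw} in the form
\begin{equation}\label{ansatz}
u=U(\Phi\psi+z),\qquad\psi_n(t)=e^{-int}a_n(t).
\end{equation}
It is enough to solve
\begin{equation}\label{sys}
i\dot\psi=\nn\psi+K^*f(u),\qquad i\partial_tz=|D_x|z+R,\qquad z(0)=0,
\end{equation}
where
$$R=(U^*-\Phi K^*)f(u)+(|D_x|\Phi-\Phi\nn)\psi.$$
Let $\mathcal S$ be the set of pairs $(g,z)$ such that $g$ satisfies \eqref{g}, $z\in\mathcal C([0,T];L^2_{loc})$ and $\sup_t\|z(t)\|_{(2\gamma)}\leq1$. Such a pair determines $a_n$, $m_n$, $K$, $U$, $u$ and $R$. We set
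\begin{align*}
g_n^\sharp(t)&=e^{int}\big(K^*f(u(t))\big)_n-\eta^{p+1}\overline{m_n}\hat F_n(t),\\
z^\sharp(t)&=-i\int_0^te^{-i(t-t')|D_x|}R(t')\,dt'.
\end{align*}
By \eqref{ode}, a fixed point of $(g,z)\mapsto(g^\sharp,z^\sharp)$ solves \eqref{sys}.

\begin{lem}\label{map}
For large $\ell_0$ this map sends $\mathcal S$ into itself. Moreover, let $u^\flat=\iota^*u$ and $V(t,x)=\eta(x)v(\ell(x),x-t)$. Then for $t,x\in[0,T)$, with $N=N(x)$,
\begin{equation}\label{profile}
|u^\flat-V|(t,x)\lessapprox N^{-1.1\gamma}+|x-t|N^{-0.6\gamma}.
\end{equation}
Outside $\bigcup I_j$ the function $u$ is uniformly bounded.
\end{lem}

\begin{proof}
\emph{Step 1: the estimate of $z^\sharp$.} Let $S=(1-K^*K)^{1/2}$. Since $(K^*K)^k=\Phi^*(-\KK^2)^k\Phi$, both $S$ and $(1+S)^{-1}$ are bounded on $\HH^s$ for $0\leq s\leq1$. From $\KK^2=-KK^*-\Phi K^*K\Phi^*$ we get
$$(1+\KK^2)^{1/2}=1-K(1+S)^{-1}K^*+\Phi(S-1)\Phi^*.$$
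Consequently $u=u_++\Phi\psi^{(2)}$ with $\|\psi^{(2)}\|_{\HH^0}\lesssim1$, where
$$u_+=K\psi+K\psi^{(1)}+z,\qquad\psi^{(1)}=\Phi^*z-(1+S)^{-1}K^*z.$$
Since $|a_n|\lesssim1/n$, the sequence $\psi$ is bounded in $\HH^{1/2-\delta}$. Lemmas \ref{op} and \ref{weights} give
\begin{equation}\label{ub}
\|K\psi^{(1)}+z\|_{(2\gamma-2\delta)}+\|u_+\|_{(-3\delta)}+\|f(u_+)\|_{(-3p\delta)}+\|f(z)\|_{(4\gamma)}\lesssim1.
\end{equation}

The function $\Phi\psi^{(2)}$ is supported in $x<0$, where $\NN=N_0$ and $u_+=z$. It is bounded in $L^2$ and is $O(n_02^{-n_0/2})$ in $W^{1,\infty}$. Hence $f(u)-f(u_+)$ is supported in $x<0$ and is $O(2^{-n_0/4})$ in $H^1$. We also see that $u$ is bounded outside $\bigcup I_j$.

Now $R=R_1+R_2$, where
\begin{align*}
R_1&=f(u_+)-f(z)-K\big(\Phi^*+(1+S)^{-1}K^*\big)f(u),\\
R_2&=f(z)+\big(f(u)-f(u_+)\big)+\Phi(S-1)\Phi^*f(u)+(|D_x|\Phi-\Phi\nn)\psi.
\end{align*}
The term $R_1$ is supported in $\bigcup I_j$, and $\|R_1\|_{(-(3p+2)\delta)}\lesssim1$ by \eqref{ub}, \eqref{w1} and \eqref{w2}.

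We claim that $\|R_2\|_{(4\gamma)}\lesssim1$. The first two terms have just been estimated. The third involves only the restriction of $f(u)$ to $x<0$ and is supported there, so the $L^2$ and $H^1$ bounds for $\Phi(S-1)\Phi^*$ apply. The last term is $\sum\psi_nr_n$, where
$$\hat r_n(\xi)=(|\xi|-n)2^{n/2}\hat\phi(2^n(\xi-n)).$$
Thus $\|r_n\|_{H^1}\lesssim n2^{-n}$ and $\|xr_n\|_{L^2}\lesssim1$. By interpolation $\|r_n\|_{(4\gamma)}\lesssim2^{-n/4}$, and the claim follows.

Since $\theta/2=5\gamma$, \eqref{w3} and \eqref{w1} give $\|z^\sharp\|_{(4\gamma)}\lesssim1$. Therefore $\|z^\sharp\|_{(2\gamma)}\lesssim N_0^{-2\gamma}$, which is less than one.

\emph{Step 2: proof of \eqref{profile}.} By \eqref{ub}, the contribution of $K\psi^{(1)}+z$ to $u^\flat$ is $\lessapprox N^{-2\gamma}$. The rest of $u^\flat$ is $\sum_nc_n(x)a_n(t)e^{in(x-t)}$. We split
\begin{align*}
c_n(x)a_n(t)={}&\eta(x)\hat v_n(x)+\big[c_na_n-\eta\hat v_n\big](x)+\eta(x)\int_x^tc_n^0(x)\dot a_n^0(t')\,dt'\\
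&+\int_x^t\big[c_n(x)\dot a_n(t')-\eta(x)c_n^0(x)\dot a_n^0(t')\big]dt'.
\end{align*}
All four terms vanish unless $x\in Z_n$. By Poisson summation and \eqref{vb}, the first contributes $V+O(N^{-1})$. By \eqref{track} and \eqref{c}, the second contributes $\lessapprox N^{-1.1\gamma}$ and the fourth $\lessapprox|x-t|N^{-0.6\gamma}$. By Lemma \ref{plan} and \eqref{vh}, the sequence $n\mapsto c_n^0(x)\dot a_n^0(t')$ has total variation $\lessapprox N^{-1}$, uniformly in $t'$. Summation by parts costs a factor $|x-t|^{-1}$, which is cancelled by the length of the integral. So the third term contributes $\lessapprox N^{-1}$.

\emph{Step 3: the estimate of $g^\sharp$.} We have
\begin{equation}\label{force}
e^{int}\big(K^*f(u)\big)_n=\frac1{2\pi}\int_{Z_n}\overline{c_n(x)}f(u^\flat(t,x))e^{-in(x-t)}dx.
\end{equation}
On $Z_n$ we have $|V|\lessapprox\langle n(x-t)\rangle^{-3}$. Together with \eqref{ub}, this gives $\|u^\flat-V\|_{L^2(Z_n)}^2\lessapprox1/n$. By \eqref{profile} and $p>4$,
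\begin{align*}
\int_{Z_n}|f(u^\flat)-f(V)|&\lesssim\int_{Z_n}\big(|V|^{p-1}|u^\flat-V|+|u^\flat-V|^p\big)\\
&\lessapprox n^{-1-1.1\gamma}+n^{-1-1.2\gamma}.
\end{align*}
We may therefore replace $u^\flat$ by $V$ in \eqref{force}. The result is $\frac1{2\pi}\int_\R\Psi(t+y,y)e^{-iny}dy$, where
$$\Psi(x,y)=\overline{c_n(x)}\,\eta(x)^pF(\ell(x),y)$$
is extended by zero to all $x\in\R$. By \eqref{vb} and \eqref{c}, $|\partial_x\Psi|\lessapprox n^\theta\langle ny\rangle^{-3}$. So replacing $\Psi(t+y,y)$ by $\Psi(t,y)$ produces an error $\lessapprox n^{\theta-2}$. What remains is $\eta^p\overline{c_n}\hat F_n(t)$, which differs from $\eta^{p+1}\overline{m_n}\hat F_n(t)$ by $\lessapprox n^{-1-\theta}$. Altogether $|g_n^\sharp|\lessapprox n^{-1-1.1\gamma}$. For small $\delta$ and large $\ell_0$ this implies \eqref{g}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Give $\mathcal S$ the product of the weak-$*$ topologies for the $g_n$ and the topology of $\mathcal C([0,T];L^2_{loc})$ for $z$. Step 1 bounds $R$ in $L^2$, so the functions $z^\sharp$ have a common Lipschitz constant as maps into $H^{-1}$. Let $\mathcal S'\subset\mathcal S$ consist of the pairs whose second component obeys this Lipschitz bound. The set $\mathcal S'$ is convex and metrizable, and it is compact by the Rellich and Arzel\`a--Ascoli theorems. Our map sends it into itself.

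To check continuity, take a convergent sequence in $\mathcal S'$. By Lemma \ref{feed}, each $a_n$ and each $c_n$ converges uniformly, and so $\psi(t)$ converges in $\HH^0$. Each $c_n$ lives on finitely many intervals $[t_j,t_{j+1}]$, and each of these intervals carries finitely many $c_n$. With the uniform bounds of Lemma \ref{op}, this shows that $K$, $K^*$, $U$ and $U^*$ converge strongly. Hence $u(t)$ converges weakly in $L^2$. By Step 1 it is bounded in $H^1_{loc}$, so it converges locally uniformly. Then $f(u(t))$ and $R(t)$, which are bounded in $L^2$, converge weakly. It follows that $g_n^\sharp(t)$ converges and $z^\sharp(t)$ converges weakly, for every $t$, to the expected limits. By compactness, the convergence holds in $\mathcal S'$.

The Schauder--Tychonoff theorem now provides a fixed point. It determines a symmetric operator $B$, which satisfies the required bound for large $\ell_0$ by Lemma \ref{op}. The function $u$ in \eqref{ansatz} solves \eqref{hw} on $[0,T]$, and it belongs to $\mathcal C([0,T];L^2)$ because $f(u)\in L^\infty L^2$. Only finitely many $a_n^0(0)$ are nonzero, so $\varphi=U\Phi\psi(0)\in H^1$.

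By Lemma \ref{map} and \eqref{vb}, $u$ is bounded on $[0,T']\times\R$ for every $T'<T$. At the midpoint $t$ of $[t_j,t_{j+1}]$ we have $V(t,t)=\ell(t)^b+i$. Hence $\|u(t)\|_{L^\infty}$ is unbounded as $t\to T$.

The group $Ue^{-it|D_x|}U^*$ is bounded on $H^1$. So \eqref{hw} has a maximal $H^1$ solution, which conserves mass and energy and continues as long as its $L^\infty$ norm is bounded. Bounded solutions in $\mathcal C_tL^2$ are unique by Gronwall's lemma. Therefore this solution is $u$, and $T_{max}=T$. The conserved quantities bound $U^*u$, and hence $u$, in $H^{1/2}$.

Finally, $\Phi^*U^*u=\psi+\Phi^*z$, and $\Phi^*z$ is bounded in $\HH^{1/2+2\gamma}$. By Lemma \ref{plan} and \eqref{track}, $n|\psi_n(t)|\sim1$ for $\frac32N(t)\leq n\leq\frac52N(t)$. Since $N(t)\to\infty$, the sequence $\Phi^*U^*u(t)$ has no limit in $\HH^{1/2}$ as $t\to T$. Thus $u(t)$ has no limit in $H^{1/2}$.
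\end{proof}

\end{document}
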